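\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathtools,shuffle,enumitem,hyperref}
\usepackage[hmargin=1in,vmargin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\alph*)},itemsep=3bp}

\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\cst}{cst}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\cDes}{cDes}
\DeclareMathOperator{\cdes}{cdes}
\DeclareMathOperator{\cpk}{cpk}
\DeclareMathOperator{\rmaj}{rmaj}
\newcommand{\shu}{\shuffle}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}

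\begin{document}
\pagestyle{plain}

\title{Existence and uniqueness of a cyclic major index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stanley's shuffle theorem is a product formula for the joint distribution of the descent number and the major index over the shuffles of two permutations. Adin, Gessel, Reiner, and Roichman asked for a cyclic analogue of the major index, and the candidates proposed since then are not cyclic shuffle-compatible.

We show that a cyclic major index exists as a residue class. For a cyclic permutation of length $n$ with $k$ cyclic descents, the major index is well defined modulo $\gcd(n,k)$. Paired with $k$, this residue is cyclic shuffle-compatible and satisfies a product formula. Our main theorem says that there is essentially no other choice. Every cyclic shuffle-compatible statistic that determines $k$ either determines the whole cyclic descent set or, for each large $k$, is equivalent to a reduction of this residue on almost all cyclic permutations with $k$ cyclic descents. The same method characterizes the ordinary major index among linear statistics. We also prove that no integer-valued cyclic statistic satisfies a nontrivial product formula of Stanley's type.
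\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \textit{permutation} $\pi=\pi_1\cdots\pi_n$ is a nonempty word in distinct positive integers, and $|\pi|=n$ is its \textit{length}. Write $[n]=\{1,\dots,n\}$. The \textit{descent set} of $\pi$ is $\Des\pi=\{i\in[n-1]:\pi_i>\pi_{i+1}\}$. Its size is the \textit{descent number} $\des\pi$, and the sum of its elements is the \textit{major index} $\maj\pi$. The descents cut $\pi$ into increasing \textit{runs}. For example, $261354$ has runs $26$, $135$, $4$, descent set $\{2,5\}$, and major index $7$.

A \textit{permutation statistic} is a function $\st$ whose value depends only on the relative order of the letters. Two permutations are $\st$-\textit{equivalent} if they have the same length and the same value of $\st$, and $\st$ \textit{refines} $\st'$ if $\st$-equivalence implies $\st'$-equivalence. When $\pi$ and $\sigma$ share no letter, $\pi\shu\sigma$ denotes the set of their \textit{shuffles}, the permutations obtained by interleaving them. Gessel and Zhuang \cite{GZ} call $\st$ \textit{shuffle-compatible} if the multiset of its values on $\pi\shu\sigma$ is determined by the $\st$-equivalence classes of $\pi$ and $\sigma$.

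The model for this definition is Stanley's shuffle theorem \cite{Sta}. If $\pi$ and $\sigma$ have lengths $m$ and $n$ and descent numbers $i$ and $j$, then
\begin{equation}\label{e-stanley}
\sum_{\substack{\tau\in\pi\shu\sigma\\ \des\tau=k}}q^{\maj\tau}
=q^{\maj\pi+\maj\sigma+(k-i)(k-j)}\gauss{m+j-i}{k-i}_q\gauss{n+i-j}{k-j}_q .
\end{equation}
Thus $(\des,\maj)$ is shuffle-compatible. Many other examples are known \cite{GZ,Gri,YY}. Kantarc{\i} O\u{g}uz \cite{KO} found one that is not a function of the descent set and the length.

\subsection{The cyclic major index problem}

The \textit{cyclic permutation} $[\pi]$ is the set of rotations of $\pi$. Put $\cDes\pi=\{i\in[n]:\pi_i>\pi_{i+1}\}$, where $\pi_{n+1}=\pi_1$. The \textit{cyclic descent set} $\cDes[\pi]$ is this set up to cyclic shift, and $\cdes[\pi]$ is its size. For $n\ge2$, the cyclic descents cut $[\pi]$ into $\cdes[\pi]$ increasing runs. The cyclic sequence of run lengths is the \textit{cyclic descent composition}, and it carries the same information as $\cDes[\pi]$ and $n$.

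The set $[\pi]\shu[\sigma]$ of \textit{cyclic shuffles} consists of the cyclic permutations on the union of the two sets of letters that restrict to $[\pi]$ and to $[\sigma]$. We write $[\pi]\shu_k[\sigma]$ for the subset with $k$ cyclic descents. \textit{Cyclic permutation statistics} and \textit{cyclic shuffle-compatibility} are defined as in the linear case \cite{Dom}. The statistics $\cDes$ and $\cdes$, the cyclic peak set, the cyclic peak number $\cpk$, and the pair $(\cpk,\cdes)$ are all cyclic shuffle-compatible \cite{AGRR,Dom,LSZ,YY}.

Adin, Gessel, Reiner, and Roichman \cite{AGRR} proved the cyclic version of \eqref{e-stanley} at $q=1$; see also \cite[Theorem 1.2]{JZ}. If $[\pi]$ and $[\sigma]$ have lengths $m$ and $n$ and cyclic descent numbers $i$ and $j$, then
\begin{equation}\label{e-agrr}
\bigl|[\pi]\shu_k[\sigma]\bigr|=C\binom{m+j-i}{k-i}\binom{n+i-j}{k-j},
\quad
C=\frac{k(m-i)(n-j)+(m+n-k)ij}{(m+j-i)(n+i-j)}.
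\end{equation}
They asked for a cyclic major index that would refine \eqref{e-agrr}. Domagalski et al.\ \cite[Question 4.1]{Dom} raised the question again, asking for a $q$-analogue of the total number of cyclic shuffles.

Ji and Zhang \cite{JZ} used the major index of the rotation that begins with the largest letter. Their formula is a sum over rotations. Liang, Sagan, and Zhuang \cite[Section 5.3]{LSZ} asked for a formula that is a single product, and for a statistic which is cyclic shuffle-compatible both alone and paired with $\cdes$. They observed that neither Ji and Zhang's statistic nor the multiset of major indices of all rotations is cyclic shuffle-compatible, with or without $\cdes$.

We determine which of these requests can be met. Rotating a permutation of length $n$ with $k$ cyclic descents by one step changes its major index by $k$ modulo $n$, a fact that goes back to Klyachko \cite{Kly}. So the \textit{residual major index}
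\[
\rmaj[\pi]\coloneqq \maj\pi \bmod \gcd(n,k)
\]
is well defined. For instance, $\rmaj[261354]$ is $1$ modulo $3$. We will see that $(\cdes,\rmaj)$ is cyclic shuffle-compatible and has a product formula.

Our main result is a converse. Call a linear or cyclic permutation \textit{$t$-mixed} if its letters, listed in increasing order, can be cut into $t$ intervals each of which meets every run. For fixed $k$ and $t$, all but an exponentially small proportion of the permutations of $[n]$ with $k$ runs are $t$-mixed. Let $\cst$ be any cyclic shuffle-compatible statistic that refines $\cdes$. We prove that either $\cst$ refines $\cDes$, or for each large $k$ there is a divisor $d_k$ of $k$ such that $\cst$ is equivalent to $\maj$ modulo $\gcd(n,d_k)$ on sufficiently mixed cyclic permutations with $k$ runs. We do not assume that $\cst$ is a function of $\cDes$.

\subsection{Outline}

In Section \ref{s-rmaj}, we evaluate cyclic quasisymmetric functions at roots of unity and obtain the shuffle theorem for $\rmaj$ (Theorem \ref{t-shuffle}).

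In Section \ref{s-mixed}, we show that on mixed permutations with $k$ runs, every cyclic shuffle-compatible refinement of $\cdes$ is described by a sublattice of $\ZZ^k$.

In Section \ref{s-class}, we identify these lattices and prove the classification (Theorem \ref{t-main}). We then prove its linear counterpart (Theorem \ref{t-linear}), in which only the major index and the lengths of boundedly many runs at the two ends can survive.

In Section \ref{s-no}, we show that the passage to residues is unavoidable. No integer-valued statistic has a nontrivial product formula, and no cyclic shuffle-compatible statistic has the Mahonian distribution. Section \ref{s-open} lists some questions that remain.

\section{The residual major index}\label{s-rmaj}

Gessel and Zhuang \cite{GZ} describe the shuffle algebra of $(\des,\maj)$ by evaluating quasisymmetric functions at geometric progressions. We do the same for cyclic quasisymmetric functions, using progressions that close up into a cycle.

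\subsection{Cyclic quasisymmetric functions in finitely many variables}

For $x=(x_1,\dots,x_p)$ and $|\pi|=n$, let $F_\pi(x)$ be the sum of $x_{a_1}\cdots x_{a_n}$ over all sequences $1\le a_1\le\dots\le a_n\le p$ such that $a_j<a_{j+1}$ for $j\in\Des\pi$. Let $F_{[\pi]}=\sum_{\bar\pi\in[\pi]}F_{\bar\pi}$. These are the fundamental quasisymmetric and cyclic quasisymmetric functions. They satisfy
\begin{equation}\label{e-prod}
F_\pi F_\sigma=\sum_{\tau\in\pi\shu\sigma}F_\tau
\qquad\text{and}\qquad
F_{[\pi]}F_{[\sigma]}=\sum_{[\tau]\in[\pi]\shu[\sigma]}F_{[\tau]};
\end{equation}
see \cite[Exercise 7.93]{EC2} and \cite[Theorem 3.22]{AGRR}.

\begin{lem}\label{l-periodic}
Read the subscripts of $x$ modulo $p$. Then $F_{[\pi]}(x)=\sum x_{a_1}\cdots x_{a_n}$, where the sum is over integer sequences $a_1\le\dots\le a_n\le a_{n+1}=a_1+p$ such that $a_1\in[p]$ and $a_j<a_{j+1}$ for $j\in\cDes\pi$.
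\end{lem}

\begin{proof}
Extend such a sequence by $a_{j+n}=a_j+p$. There is a unique $s\in\{2,\dots,n+1\}$ with $a_{s-1}\le p<a_s$. Then $(a_s-p,\dots,a_{s+n-1}-p)$ indexes a term of $F_{\bar\pi}$, where $\bar\pi$ is the rotation beginning with $\pi_s$. Each term of each $F_{\bar\pi}$ arises exactly once in this way.
\end{proof}

Let $\rho$ be the cyclic shift of $\ZZ^k$, so that $\rho e_i=e_{i+1}$ for the unit vectors. Write $x^L=x_1^{L_1}\cdots x_k^{L_k}$ and $|L|=L_1+\dots+L_k$, and let $E_\ell(\alpha,\beta)=\sum_{c=1}^{\ell}\alpha^c\beta^{\ell-c}$.

\begin{lem}\label{l-few}
Suppose that $[\pi]$ has $k\ge1$ cyclic descents and run lengths $L=(L_1,\dots,L_k)$, and let $x=(x_1,\dots,x_p)$. If $p<k$, then $F_{[\pi]}(x)=0$. If $p=k$, then $F_{[\pi]}(x)=\sum_{r=1}^k x^{\rho^rL}$. If $p=k+1$, then, reading the subscripts of $L$ modulo $k$,
\begin{equation}\label{e-onemore}
F_{[\pi]}(x)=\sum_{i=1}^{k+1}\sum_{j=1}^{k}E_{L_j}(x_i,x_{i+1})\,x_{i+2}^{L_{j+1}}x_{i+3}^{L_{j+2}}\cdots x_{i+k}^{L_{j+k-1}}.
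\end{equation}
\end{lem}

\begin{proof}
A sequence in Lemma \ref{l-periodic} increases by $p$ in total, and by at least $1$ at each cyclic descent. This gives the first two claims. When $p=k+1$ there is one spare unit. So there is a unique run, say the $j$th, that begins with some value $i$ while the next run begins with $i+2$. The $j$th run contributes $E_{L_j}(x_i,x_{i+1})$, and the sequence is constant on each other run.
\end{proof}

We use the $q$-Lucas theorem \cite{Des}: if $\zeta$ is a primitive $d$th root of unity and $0\le b,b'<d$, then $\gauss{ad+b}{a'd+b'}_\zeta=\binom{a}{a'}\gauss{b}{b'}_\zeta$. For $s\ge1$, let
\[
\Omega_{n,k}(s)=s\binom{s+n-k-1}{n-1}.
\]
The case $d=1$ of the next lemma is the specialization used in \cite{AGRR}.

\begin{lem}\label{l-root}
Let $\zeta$ be a primitive $d$th root of unity, let $p=ds$, and let $x_i=\zeta^{-i}$ for $i\in[p]$. If $[\pi]$ has length $n$ and $k$ cyclic descents, then
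\[
F_{[\pi]}(x)=\begin{cases} d\,\zeta^{\maj\pi}\,\Omega_{n/d,\,k/d}(s),&\text{if $d\mid n$ and $d\mid k$},\\ 0,&\text{otherwise}.\end{cases}
\]
\end{lem}

\begin{proof}
In Lemma \ref{l-periodic}, substitute $a_j=a_1+b_j+|\Des\pi\cap[j-1]|$. The conditions become $a_1\in[p]$ and $0=b_1\le b_2\le\dots\le b_n\le p-k$. Hence
\[
F_{[\pi]}(x)=\Bigl(\sum_{a_1=1}^p\zeta^{-na_1}\Bigr)\,\zeta^{-\sum_{i\in\Des\pi}(n-i)}\,\gauss{p-k+n-1}{n-1}_{\zeta^{-1}}.
\]
The first factor vanishes unless $d\mid n$. If $d\mid n$, it equals $ds$, and the second factor is $\zeta^{\maj\pi}$. In that case $n-1\equiv d-1\pmod d$. By the $q$-Lucas theorem, the last factor vanishes unless $d\mid k$, and then it equals $\binom{s+n/d-k/d-1}{n/d-1}$.
\end{proof}

\subsection{The cyclic shuffle theorem}

Product formulas for the major index modulo $q^n-1$, on words with fixed content and cyclic descent type, were found by Ahlbach and Swanson \cite{AS}. The averaging factor $\frac hg\frac{q^g-1}{q^h-1}$ below is the one they use to express periodicity.

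\begin{thm}[Cyclic shuffle-compatibility of $(\cdes,\rmaj)$]\label{t-shuffle}
\leavevmode
\begin{enumerate}
\item Let $m,n,i,j$, and $C$ be as in \eqref{e-agrr}, and let $1\le k<m+n$. Put $g=\gcd(m+n,k)$ and $h=\gcd(m,n,i,j,k)$. Then, modulo $q^g-1$,
\[
\sum_{[\tau]\in[\pi]\shu_k[\sigma]}q^{\rmaj[\tau]}\equiv
q^{\rmaj[\pi]+\rmaj[\sigma]}\,\frac hg\,\frac{q^g-1}{q^h-1}\,C\gauss{m+j-i}{k-i}_q\gauss{n+i-j}{k-j}_q,
\]
for any integer representatives of the residues.
\item The pair $(\cdes,\rmaj)$ is cyclic shuffle-compatible.
\item For $n\ge2$, this pair has $\sum_{k=1}^{n-1}\gcd(n,k)$ equivalence classes of length $n$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $N=m+n$, and let $\zeta$ be a root of unity of order $d\mid g$. We compare the two sides of (a) at $q=\zeta$. Let $S_l$ be the sum of $\zeta^{\maj\tau}$ over $[\tau]\in[\pi]\shu_l[\sigma]$, where $d\mid l$. By \eqref{e-prod} and Lemma \ref{l-root}, for all $s\ge1$ we have
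\begin{equation}\label{e-compare}
\sum_{d\mid l}S_l\,\Omega_{N/d,\,l/d}(s)=
\begin{cases} d\,\zeta^{\maj\pi+\maj\sigma}\,\Omega_{m/d,\,i/d}(s)\,\Omega_{n/d,\,j/d}(s),&\text{if }d\mid h,\\ 0,&\text{otherwise}.\end{cases}
\end{equation}
The functions $\Omega_{N/d,\,l/d}$ with $0<l<N$ are linearly independent, because the first nonzero value of each occurs at $s=l/d$.

If $d\nmid h$, then $S_k=0$. The factor $(q^g-1)/(q^h-1)$ also vanishes at $\zeta$.

Suppose that $d\mid h$. There are cyclic permutations of lengths $m/d$ and $n/d$ with $i/d$ and $j/d$ cyclic descents. Equation \eqref{e-compare} for these permutations, with $1$ in place of $\zeta$, expands $\Omega_{m/d,\,i/d}\,\Omega_{n/d,\,j/d}$ with coefficients given by \eqref{e-agrr}. Since $C$ is homogeneous of degree $1$ in its five parameters, we get
\[
S_k=\zeta^{\maj\pi+\maj\sigma}\,C\binom{(m+j-i)/d}{(k-i)/d}\binom{(n+i-j)/d}{(k-j)/d}.
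\]
The averaging factor equals $1$ at $\zeta$, so the $q$-Lucas theorem completes the proof of (a).

Part (b) follows from (a). For (c), every $k$-subset of $[n]$ with $0<k<n$ is the cyclic descent set of a permutation. The sums of these subsets fill an interval of $k(n-k)+1\ge n$ integers, so every residue occurs.
\end{proof}

\begin{cor}\label{c-reduce}
Let $d_1,d_2,\dots$ be positive integers such that $d_k\mid k$, and $\gcd(d_k,j)\mid d_j$ whenever $j\le k$. Put $d_0=1$. The statistic recording $k=\cdes[\pi]$ and $\maj\pi$ modulo $\gcd(|\pi|,d_k)$ is cyclic shuffle-compatible.
\end{cor}

\begin{proof}
The distribution on $[\pi]\shu_k[\sigma]$ is determined by the sums $S_k$ above, for $\zeta$ of order $d\mid\gcd(m+n,d_k)$. Such a sum vanishes unless $i,j\le k$ and $d$ divides $m,n,i,j$. In that case $d$ divides $d_i$ and $d_j$, so $\zeta^{\maj\pi+\maj\sigma}$ is determined by the statistic.
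\end{proof}

The residue must be paired with $\cdes$. In length $5$ its modulus is always $1$, but inserting a letter gives the moduli $1,2,2,2,2$ when $\cdes=1$ and $2,2,3,3,3$ when $\cdes=2$.

\section{Mixed permutations and lattices}\label{s-mixed}

Throughout this section, $\cst$ is a cyclic shuffle-compatible statistic that refines $\cdes$. We study it on cyclic permutations with a fixed number $k$ of runs. The first step shows that on mixed permutations it depends only on the run lengths. The second describes this dependence.

\subsection{Run words}

A \textit{word} will now be a word over $\ZZ_k=\ZZ/k\ZZ$. Subwords need not be consecutive. The \textit{content} of a word is the vector of multiplicities of $1,\dots,k$. We let $\rho$ act on words by adding $1$ to every letter, which agrees with its action on contents.

Given a word $w$ and positive integers $a_1<\dots<a_{|w|}$, let $R_c$ be the increasing list of those $a_j$ with $w_j=c$. The cyclic permutation $[R_1\cdots R_k]$ has at most $k$ cyclic descents. If it has exactly $k$, then the $R_c$ are its runs, and we call $w$ a \textit{run word} for it. A cyclic permutation with $k$ cyclic descents has $k$ run words, and they form one $\rho$-orbit.

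A word is \textit{$t$-mixed} if it is a concatenation of $t$ words, each containing all $k$ letters. A cyclic permutation is $t$-mixed exactly when its run words are. A $t$-mixed word contains every word of length $t$ as a subword, so every $2$-mixed word is a run word. Any word with a $t$-mixed subword is $t$-mixed. For fixed $k$ and $t$, the proportion of words of length $n$ that are not $t$-mixed tends to zero exponentially.

Write $u\star_I v$ for the interleaving of the words $u$ and $v$ in which $u$ occupies the set of positions $I$.

\begin{lem}\label{l-words}
Let $[\sigma]$ have $k$ cyclic descents.
\begin{enumerate}
\item Every $[\tau]\in[\pi]\shu[\sigma]$ has at least $k$ cyclic descents. If it has exactly $k$ and $[\sigma]$ is $t$-mixed, then $[\tau]$ is $t$-mixed.
\item Suppose that $[\pi]$ and $[\sigma]$ have $2$-mixed run words $u$ and $v$ over $\ZZ_k$. Let $I$ be the set of ranks of the letters of $\pi$ among the letters of $\pi$ and $\sigma$. Then $[\pi]\shu_k[\sigma]$ consists of the $k$ cyclic permutations with run words $u\star_I\rho^rv$, for $r\in\ZZ_k$.
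\end{enumerate}
\end{lem}

\begin{proof}
Restrict a run word of $[\tau]$ to the positions belonging to $\sigma$. The construction above turns this subword into $[\sigma]$. So $\cdes[\sigma]\le\cdes[\tau]$, and in case of equality the subword is a run word of $[\sigma]$. This proves (a).

In (b), it follows that each $[\tau]\in[\pi]\shu_k[\sigma]$ has a unique run word that restricts to $u$ on $I$, and that this word restricts to some $\rho^rv$ on the other positions. Conversely, each $u\star_I\rho^rv$ is a run word of a cyclic shuffle.
\end{proof}

From now on let $k\ge2$. For a $2$-mixed word $w$, let $f(w)$ be the $\cst$-equivalence class of the corresponding cyclic permutation. Since $\cst$ refines $\cdes$, Lemma \ref{l-words} shows that for $2$-mixed words $u$ and $v$,
\begin{equation}\label{e-star}
\text{the multiset }\{\{\,f(u\star_I\rho^rv):r\in\ZZ_k\,\}\}\text{ depends only on $f(u)$ and $f(v)$.}
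\end{equation}
In particular, it does not depend on $I$.

\subsection{Reduction to run lengths}

We first find a word that can be moved freely through other words. Let $\theta=12\cdots k$ and $z=\theta^{2k^2}$. Note that $z$ has length $2k^3$ and is $(2k+2)$-mixed.

\begin{lem}\label{l-move}
If $u$ is $(2k+2)$-mixed, then $f$ is constant on the interleavings of $u$ and $z$.
\end{lem}

\begin{proof}
By \eqref{e-star}, it is enough to show that the value of $f$ on the concatenation of $u$ and $\rho^rz$ does not depend on $r$. Write $u=u_1\cdots u_{k+1}$, where each $u_b$ is $2$-mixed, and put $N=|z|$. Fix a $\cst$-equivalence class. For $a\in\ZZ_k^{k+1}$ and $w\in\ZZ_k^N$, let $\Phi(a,w)$ be $1$ if
\begin{equation}\label{e-bigword}
(\rho^{a_1}u_1)\cdots(\rho^{a_{k+1}}u_{k+1})\,w
\end{equation}
has this class as its value of $f$, and $0$ otherwise. Let $\omega$ be a primitive $k$th root of unity, and consider the Fourier transform
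\[
\widehat\Phi(\eta,\xi)=\sum_{a,w}\Phi(a,w)\,\omega^{-\eta\cdot a-\xi\cdot w}.
\]
Call an entry of $\xi$ \textit{frequent} if its value occurs at least $k$ times in $\xi$.

Suppose that $\xi_j\ne\xi_{j+1}$ and that one of these two entries is frequent. Let $s$ exchange positions $j$ and $j+1$. We claim that $\widehat\Phi(\eta,s\xi)=\widehat\Phi(\eta,\xi)$. Choose a set $J$ of $k$ positions on which $\xi$ is constant and which contains exactly one of $j$ and $j+1$. By the pigeonhole principle applied to partial sums, there is also a nonempty $B\subseteq[k]$ with $\sum_{b\in B}\eta_b=0$.

Consider the map on pairs $(a,w)$ that adds $1$ to each $a_b$ with $b\in B$ and to each $w_l$ with $l\in J$. The quantity $\eta\cdot a+\xi\cdot w$ is constant on its orbits. On one orbit, the words \eqref{e-bigword} have the form $u'\star_I\rho^rv'$ for $r\in\ZZ_k$, where $v'$ consists of the blocks indexed by $B$ and the letters indexed by $J$. Both $u'$ and $v'$ are $2$-mixed, because $B$ is nonempty and omits $k+1$. Replacing $w$ by $sw$ changes only $I$. By \eqref{e-star}, the sums of $\Phi(a,w)$ and $\Phi(a,sw)$ over each orbit agree. This proves the claim.

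It follows that $\widehat\Phi(\eta,\xi)$ depends only on $\eta$, the content of $\xi$, and the subword $\beta$ of entries of $\xi$ that are not frequent. This subword has length less than $k^2$. By Fourier inversion, $\Phi(0,w)$ is therefore a linear combination of sums
\[
\sum_{J\subseteq[N],\ |J|=|\beta|}\omega^{\beta\cdot w_J}\,S(w_{[N]\setminus J}),
\]
where $S$ depends only on the content of its argument. If the content of $w$ is fixed, each summand depends only on the subword $w_J$. So, on words $w$ of a fixed content, $\Phi(0,w)$ is a linear combination of the numbers of occurrences in $w$ of subwords of length less than $k^2$.

Now take $w=\theta^i(\rho^r\theta)^{2k^2-i}$ for $0\le i\le2k^2$. These words all have the same content. The number of occurrences in them of a given subword of length $\ell$ is a polynomial in $i$ of degree at most $\ell$. Thus $\Phi(0,w)$ is a polynomial in $i$ of degree less than $k^2$ that takes only the values $0$ and $1$ at $2k^2+1$ points. It must be constant. Hence $\Phi(0,z)=\Phi(0,\rho^rz)$ for every choice of equivalence class, as required.
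\end{proof}

\begin{thm}\label{t-generic}
Any two $6k^3$-mixed cyclic permutations with $k$ cyclic descents and the same cyclic descent composition are $\cst$-equivalent.
\end{thm}

\begin{proof}
We show that the value of $f$ on a $6k^3$-mixed word $w$ depends only on its content. The word $w$ contains $zzz$ as a subword. By Lemma \ref{l-move}, we may move these three copies of $z$ one at a time, since the complement of each contains another copy. So $f(w)=f(zzw'z)$, where $w'$ consists of the remaining letters of $w$.

Let $c$ and $c'$ be adjacent letters of $w'$, and factor $z$ as $z'cz''$. Form a copy of $z$ from the prefix $z'$ of the second $z$, the chosen letter $c$, and the suffix $z''$ of the last $z$. Its complement contains the first $z$. Exchanging $c$ and $c'$ gives another interleaving of this copy with its complement, so it does not change $f$. Hence $w'$ may be rearranged at will.
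\end{proof}

\subsection{The lattice of a statistic}

For $L\in\ZZ^k$, write $L\ge t$ if every entry is at least $t$, and let $\one=(1,\dots,1)$. Put $t=6k^3$. For $L\ge t$, Theorem \ref{t-generic} lets us define $f(L)$ as the value of $f$ on the $t$-mixed words of content $L$. Then $f(\rho L)=f(L)$. By \eqref{e-star}, for $L,K,J\ge t$,
\begin{equation}\label{e-P}
f(L)=f(K)\quad\text{implies}\quad\{\{f(L+\rho^rJ):r\in\ZZ_k\}\}=\{\{f(K+\rho^rJ):r\in\ZZ_k\}\}.
\end{equation}
The next result is an analogue, for $\rho$-orbits, of the description of Laurent binomial ideals by lattices \cite{ES}.

\begin{prop}\label{p-lattice}
There are a $\rho$-stable subgroup $\Lambda_k$ of $\{v\in\ZZ^k:|v|=0\}$ and an integer $T_k\ge6k^3$ such that, for $L,K\ge T_k$, we have $f(L)=f(K)$ if and only if $K-\rho^rL\in\Lambda_k$ for some $r$.
\end{prop}

\begin{proof}
For $L,K\in\ZZ^k$, write $L\approx K$ if $f(L+s\one)=f(K+s\one)$ for all large $s$. Taking $J$ to be a multiple of $\one$ in \eqref{e-P}, we see that one value of $s$ suffices. Moreover, \eqref{e-P} holds for $\approx$-classes with arbitrary $L,K,J\in\ZZ^k$.

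Let $\Lambda_k=\{v:v\approx0\}$. This set is $\rho$-stable, and its elements have sum zero. If $v\in\Lambda_k$, then \eqref{e-P} gives $v+J\approx J$ for every $J$, because the vectors $\rho^rJ$ all lie in one class. Taking $J\in\Lambda_k$ or $J=-v$ shows that $\Lambda_k$ is a group. If $L\approx K$, then \eqref{e-P} with $J=-L$ shows that some $K-\rho^rL$ lies in $\Lambda_k$. This proves the ``only if'' direction.

For the converse, choose a basis $v_1,\dots,v_l$ of $\Lambda_k$ and an integer $s$ with $f(s\one+v_i)=f(s\one)$ for all $i$. By \eqref{e-P}, we have $f(L+v_i)=f(L)$ whenever $L\ge s+t$. Suppose that $K-L=\sum a_iv_i$. The points $L+\sum\lfloor\lambda a_i\rfloor v_i$, for $0\le\lambda\le1$, can be joined into a path from $L$ to $K$ with steps $\pm v_i$. The distance of this path from the segment $LK$ is bounded independently of $L$ and $K$. So $f$ is constant along the path if $L,K\ge T_k$ and $T_k$ is large enough.
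\end{proof}

Let
\[
H_k=\{\,x\in(\CC^*)^k: x^v=1\text{ for all }v\in\Lambda_k\,\}.
\]
This is a rotation-invariant group containing the constant vectors. It determines $\Lambda_k$, since the characters of a finitely generated abelian group separate its elements. The following lemma connects different numbers of runs.

\begin{lem}\label{l-transfer}
If $[\pi]$ and $[\pi']$ are $\cst$-equivalent, then $F_{[\pi]}(x)=F_{[\pi']}(x)$ for all $p\ge2$ and all $x\in H_p$.
\end{lem}

\begin{proof}
Let $[\sigma]$ be $T_p$-mixed, with $p$ runs of length $T_p$, and with no letter in common with $\pi$ or $\pi'$. By Lemma \ref{l-few}, we have $F_{[\sigma]}(x)=p(x_1\cdots x_p)^{T_p}\ne0$.

Expand $F_{[\pi]}(x)F_{[\sigma]}(x)$ by \eqref{e-prod}. By Lemmas \ref{l-few} and \ref{l-words}, the only terms that contribute come from $T_p$-mixed $[\tau]$ with exactly $p$ runs. If $[\tau]$ has run lengths $L$, its term is $\sum_rx^{\rho^rL}$. By Proposition \ref{p-lattice}, this depends only on the $\cst$-equivalence class of $[\tau]$. Cyclic shuffle-compatibility now gives $F_{[\pi]}(x)F_{[\sigma]}(x)=F_{[\pi']}(x)F_{[\sigma]}(x)$.
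\end{proof}

\section{Classification of shuffle-compatible statistics}\label{s-class}

We keep the notation of Section \ref{s-mixed}. The aim is to show that the elements of $H_k$ are geometric progressions when $k$ is large. The idea is that any other element forces $H_{k-1}$, $H_{k-2}$, and $H_{k-3}$ to be so large that $\cst$ can no longer identify anything.

\subsection{Removing one run}

For $x\in(\CC^*)^{k+1}$, let $\gamma_i=x_{i+1}/x_i$, and let $\partial_ix$ be $x$ with its $i$th entry deleted. We have
\begin{equation}\label{e-E}
E_\ell(x_i,x_{i+1})=\begin{cases}\ell x_i^\ell,&\text{if }\gamma_i=1,\\ (x_i^\ell-x_{i+1}^\ell)/(1-\gamma_i),&\text{if }\gamma_i\ne1.\end{cases}
\end{equation}
So the right side of \eqref{e-onemore}, as a function of $L$, is a finite sum $\sum_yP_y(L)\,y^L$. Here $y$ runs over distinct points of $(\CC^*)^k$, and each $P_y$ is a polynomial of degree at most $1$.

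\begin{lem}\label{l-exp}
If $x\in H_{k+1}$ and $P_y\ne0$, then $y\in H_k$, and the linear part of $P_y$ vanishes on $\Lambda_k$.
\end{lem}

\begin{proof}
Let $v\in\Lambda_k$. By Proposition \ref{p-lattice} and Lemma \ref{l-transfer}, the sum $\sum_yP_y(L)y^L$ is unchanged by $L\mapsto L+v$ whenever all entries of $L$ are large. The functions $y^L$ and $L_jy^L$ are linearly independent on this region. Hence $y^vP_y(L+v)=P_y(L)$ as polynomials. Comparing leading terms gives $y^v=1$, and the second claim follows.
\end{proof}

\begin{lem}\label{l-down}
Let $x\in H_{k+1}$, with subscripts read modulo $k+1$.
\begin{enumerate}
\item If $x$ is not constant and some $\gamma_i$ equals $1$, then $\Lambda_k$ has rank at most $k-2$.
\item Suppose that $\gamma_i\ne1$ and $\gamma_i\ne\gamma_{i-1}$ for all $i$, and that $x_i=x_j$ always implies $x_{i+1}=x_{j+1}$. Then $(\gamma_1,1,\dots,1)\in H_k$.
\end{enumerate}
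\end{lem}

\begin{proof}
(a) A term of \eqref{e-onemore} with $x_i=x_{i+1}$ equals $L_jy^L$, where $y$ is a rotation of $\partial_ix$ and $y_j=x_i$. Fix a point $y$ that arises in this way. The linear part of $P_y$ is $\sum b_jL_j$, where the $b_j$ are nonnegative integers and are not all zero. If $b_j>0$, then $y_j$ is the element by which the multiset of entries of $x$ exceeds that of $y$. Since $y$ is not constant, some $b_j$ is zero. So $(b_1,\dots,b_k)$ and $\one$ are linearly independent, and both are orthogonal to $\Lambda_k$ by Lemma \ref{l-exp}.

(b) By \eqref{e-E}, the right side of \eqref{e-onemore} equals
\[
\sum_{i=1}^{k+1}c_i\sum_{r=1}^k(\partial_ix)^{\rho^rL},
\qquad\text{where}\qquad c_i=\frac1{1-\gamma_{i-1}}-\frac1{1-\gamma_i}\ne0.
\]
If $\partial_jx$ is a rotation of $\partial_ix$, then $x_j=x_i$. Iterating the hypothesis gives $x_{j+l}=x_{i+l}$ for all $l$, so $c_j=c_i$. Thus there is no cancellation, and $P_{\partial_ix}$ is a positive integer multiple of $c_i$. By Lemma \ref{l-exp}, every $\partial_ix$ lies in $H_k$. So does the quotient $\partial_1x/\partial_2x=(\gamma_1,1,\dots,1)$.
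\end{proof}

\subsection{The cyclic classification}

If $\cst$ refines $\cDes$, then Theorem \ref{t-generic} says that the two statistics are equivalent on mixed permutations. Our main theorem covers all other cases.

\begin{thm}[Uniqueness of the cyclic major index]\label{t-main}
Let $\cst$ be a cyclic shuffle-compatible statistic that refines $\cdes$ but not $\cDes$. Let $k_0$ be the least number of cyclic descents for which two $\cst$-equivalent cyclic permutations have different cyclic descent compositions. Then for each $k\ge k_0+3$, there are a divisor $d_k$ of $k$ and an integer $T_k$ with the following properties.
\begin{enumerate}
\item If $[\pi]$ and $[\sigma]$ have length $n$, have $k$ cyclic descents, and are $\cst$-equivalent, then $\maj\pi\equiv\maj\sigma\pmod{\gcd(n,d_k)}$.
\item Conversely, any two $T_k$-mixed cyclic permutations of length $n$ with $k$ cyclic descents that satisfy this congruence are $\cst$-equivalent.
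\item If $k_0+3\le j\le k$, then $\gcd(d_k,j)$ divides $d_j$.
\end{enumerate}
\end{thm}

\begin{proof}
There is only one cyclic descent composition of each size with one part, so $k_0\ge2$. We establish four claims in turn.

\smallskip
\textit{Claim 1: If $p\ge k_0$, then $\Lambda_p\ne0$.} Otherwise $H_p=(\CC^*)^p$. Lemma \ref{l-transfer} then shows that $F_{[\pi]}=F_{[\pi']}$ as polynomials in $p$ variables whenever $[\pi]$ and $[\pi']$ are $\cst$-equivalent. Set all but the first $k_0$ variables equal to zero. By Lemma \ref{l-few}, equivalent cyclic permutations with $k_0$ cyclic descents have the same cyclic descent composition. This contradicts the choice of $k_0$.

\smallskip
\textit{Claim 2: If $p\ge k_0+1$, then $\Lambda_p$ has rank $p-1$.} Otherwise the orthogonal complement $W$ of $\Lambda_p$ in $\mathbb{R}^p$ contains a nonconstant vector. Consider the linear forms $\xi_i-\xi_j$ and $\xi_{i-1}-2\xi_i+\xi_{i+1}$. Choose $\xi\in W$ at which none of these forms vanishes, except for those that vanish on all of $W$.

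Since $W$ is rotation-invariant, a form that vanishes on $W$ does so together with all its rotations. Therefore $\xi_i=\xi_j$ implies $\xi_{i+1}=\xi_{j+1}$. Also, no first or second difference of $\xi$ is zero, because a periodic arithmetic progression is constant. So $x=(e^{\xi_1},\dots,e^{\xi_p})\in H_p$ satisfies the hypotheses of Lemma \ref{l-down}(b), and $(\gamma_1,1,\dots,1)\in H_{p-1}$. Here $\gamma_1$ is a positive real number other than $1$. Thus every element of $\Lambda_{p-1}$ has first entry zero. By rotation invariance $\Lambda_{p-1}=0$, contrary to Claim 1.

\smallskip
\textit{Claim 3: If $p\ge k_0+2$, then no nonconstant element of $H_p$ has two cyclically adjacent equal entries.} This follows from Lemma \ref{l-down}(a) and Claim 2.

\smallskip
\textit{Claim 4: If $p\ge k_0+3$, then every element of $H_p$ is a geometric progression.} Let $G$ be the quotient of $H_p$ by the constant vectors. It is finite by Claim 2. By Claim 3, each ratio $\gamma_i$ defines an injective homomorphism $G\to\CC^*$. So $G$ is cyclic, say of order $d$, and we may assume that $d>1$.

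Let $x$ represent a generator of $G$. Each $\gamma_i$ is then a primitive $d$th root of unity. The rotation of $x$ also lies in $H_p$, so there are $\lambda\in\CC^*$ and $\mu\in\ZZ$ with $x_{i+1}=\lambda x_i^\mu$ for all $i$. In particular, $\gamma_{i+1}=\gamma_i^\mu$. If $\mu\not\equiv1\pmod d$, then $x$ satisfies the hypotheses of Lemma \ref{l-down}(b). This puts $(\gamma_1,1,\dots,1)$ in $H_{p-1}$, contrary to Claim 3. Hence all the $\gamma_i$ are equal, which proves Claim 4.

\smallskip
Now let $k\ge k_0+3$, and let $d_k$ be the order of $G$ for $p=k$. We have shown that $H_k$ consists of the vectors $(\lambda\zeta,\lambda\zeta^2,\dots,\lambda\zeta^k)$ with $\lambda\in\CC^*$ and $\zeta^{d_k}=1$. The product of the $k$ ratios is $1$, so $d_k\mid k$. It follows that
\[
\Lambda_k=\Bigl\{\,v\in\ZZ^k:\ |v|=0\ \text{ and }\ \textstyle\sum_i iv_i\equiv0\pmod{d_k}\,\Bigr\}.
\]
A rotation that starts at the beginning of a run, and has run lengths $L$, has major index $\sum_i(k-i)L_i\equiv-\sum_i iL_i\pmod k$. Replacing $L$ by $\rho L$ adds $n$ to $\sum_i iL_i$ modulo $k$. So Proposition \ref{p-lattice} gives (b).

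For (a), let $\zeta$ have order $\gcd(n,d_k)$, and let $x=(\zeta^{-1},\dots,\zeta^{-k})\in H_k$. Lemma \ref{l-root} gives $F_{[\pi]}(x)=k\zeta^{\maj\pi}$, and Lemma \ref{l-transfer} applies.

For (c), define $x\in H_k$ in the same way, but with $\zeta$ of order $d=\gcd(d_k,j)$. Consider cyclic permutations with $j$ cyclic descents and length $n$ divisible by $j$. Since $k\ge j$, the factor $\Omega_{n/d,\,j/d}(k/d)$ in Lemma \ref{l-root} is nonzero. By Lemma \ref{l-transfer}, $\cst$ determines $\maj$ modulo $d$ on these permutations. For large $n$, there are two $T_j$-mixed ones whose major indices differ by $d_j$, and these are $\cst$-equivalent by (b). Hence $d\mid d_j$.
\end{proof}

There are no further constraints on the $d_k$. A sequence of divisors satisfying (c) can be extended by setting $d_j=j$ for smaller $j$, and Corollary \ref{c-reduce} then realizes it. The mixing hypothesis in (b) cannot be dropped. Indeed, $(\cpk,\cdes)$ is equivalent to $\cdes$ on $2$-mixed permutations, but not in general.

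\begin{cor}\label{c-gap}
Let $\cst$ be cyclic shuffle-compatible and refine $\cdes$. Then either $\cst$ refines $\cDes$, or the following holds for every large $k$: all but an exponentially small proportion of the cyclic permutations of $[n]$ with $k$ cyclic descents lie in at most $k$ equivalence classes.
\end{cor}

Here are two consequences for the questions in \cite{LSZ}.

First, no cyclic shuffle-compatible pair $(\cdes,f)$ is Euler--Mahonian. By this we mean that $(\cdes-1,f)$ cannot be distributed on the cyclic permutations of $[n]$ as $(\des,\maj)$ is on the permutations of $[n-1]$, for all $n$. Such a pair takes polynomially many values, so it does not refine $\cDes$. On the other hand, in a uniformly random word over $[k]$, the quantity $\sum_i(k-i)L_i$ is a sum of independent nonconstant terms with a common distribution. So, for fixed $k\ge2$, the largest probability of a value of $\maj$ among permutations with $k$ runs tends to zero. This is incompatible with Corollary \ref{c-gap}.

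Second, the multiset of major indices of the rotations cannot be repaired by adding information, short of adding all of $\cDes$. This multiset refines $\cdes$ \cite[Section 5.3]{LSZ}. For run lengths $(a,T,\dots,T,b)$ with $b$ very large, its least element is the major index of the rotation that ends with the long run, and this increases with $a$. So the multiset takes more than $k$ values on $T$-mixed permutations of a given large length. By Theorem \ref{t-main}(b), every cyclic shuffle-compatible refinement of it refines $\cDes$.

\subsection{The linear classification}

The same method applies in the original setting of \cite{GZ}. There the two ends of a permutation provide extra freedom.

\begin{thm}[Uniqueness of the major index]\label{t-linear}
Let $\st$ be a shuffle-compatible statistic that refines $\des$ but not $\Des$. Let $k_0$ be the least number of runs for which two $\st$-equivalent permutations have different descent sets. For every $k$ there is a $T_k$ such that, on $T_k$-mixed permutations with $k$ runs, $\st$ is determined by the length, the major index, and the lengths of the first $k_0$ and last $k_0$ runs.
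\end{thm}

\begin{proof}
The case $k=1$ is trivial, and $k_0\ge2$. Define run words as before, using $R_1\cdots R_k$ as a linear permutation. Each permutation now has a single run word. Two $2$-mixed permutations with $k$ runs have exactly one shuffle with $k$ runs, and its run word is $u\star_Iv$. So \eqref{e-star} holds with $\rho$ replaced by the identity and with one element in the multiset. Lemma \ref{l-move} is then immediate.

If $\pi$ has run lengths $L$, then $F_\pi(x_1,\dots,x_p)$ equals $x^L$ when $\pi$ has $p$ runs, and is zero when it has more. The proofs of Theorem \ref{t-generic}, Proposition \ref{p-lattice}, Lemmas \ref{l-transfer} and \ref{l-exp}, and Claim 1 therefore apply with the rotations omitted. They give lattices $\Lambda_k$ and groups $H_k$, with $\Lambda_{k_0}\ne0$. In place of \eqref{e-onemore}, we have
\[
F_\pi(x_1,\dots,x_{k+1})=(\partial_1x)^L+\sum_{j=1}^k x_1^{L_1}\cdots x_{j-1}^{L_{j-1}}\,E_{L_j}(x_j,x_{j+1})\,x_{j+2}^{L_{j+1}}\cdots x_{k+1}^{L_k}.
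\]
By \eqref{e-E}, the $j$th summand is $L_j(\partial_jx)^L$ if $\gamma_j=1$. Otherwise it is $\bigl((\partial_{j+1}x)^L-(\partial_jx)^L\bigr)/(1-\gamma_j)$. For $i<j$, we have $\partial_ix=\partial_jx$ only when $x_i=x_{i+1}=\dots=x_j$. So Lemma \ref{l-exp} yields two facts about any $x\in H_{k+1}$.
\begin{itemize}
\item If $x_a=\dots=x_{b+1}$ is a maximal constant block with $a\le b$, then $\partial_ax\in H_k$, and $v_a+\dots+v_b=0$ for all $v\in\Lambda_k$.
\item Suppose that $x_i$ differs from its neighbors. Then $\partial_ix\in H_k$ if $i=1$, if $i=k+1$, or if $\gamma_{i-1}\ne\gamma_i$. Indeed, the coefficient of $(\partial_ix)^L$ in these cases is $-\gamma_1/(1-\gamma_1)$, $1/(1-\gamma_k)$, or $c_i$, respectively.
\end{itemize}
In particular, $\partial_1x$ and $\partial_{k+1}x$ always lie in $H_k$. Hence any block of $l\ge2$ consecutive entries of an element of $H_p$ lies in $H_l$.

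We claim that if $x\in H_p$ and $k_0+1\le i\le p-k_0$, then $x_i$ cannot equal exactly one of its two neighbors. Suppose that $x_{i-1}=x_i\ne x_{i+1}$. For each $b\in[k_0]$, apply the first fact to the block of length $k_0+1$ that has $x_i$ in position $b+1$. We obtain a relation $v_a+\dots+v_b=0$ on $\Lambda_{k_0}$, with $a\le b$. These relations are triangular and force $\Lambda_{k_0}=0$, a contradiction. The case $x_{i-1}\ne x_i=x_{i+1}$ is the mirror image.

Now let $x\in H_k$ and $k_0+2\le i\le k-k_0-1$, and suppose that $\gamma_{i-1}\ne\gamma_i$. By the claim, $x_i$ differs from both neighbors. The second fact shows that $y=\partial_ix/\partial_kx$ lies in $H_{k-1}$. But $y_{i-2}=y_{i-1}=1\ne y_i$, which contradicts the claim.

Therefore $e_{i-1}-2e_i+e_{i+1}\in\Lambda_k$ for all such $i$. These vectors generate the group of all $v$ that are supported on $\{k_0+1,\dots,k-k_0\}$ and satisfy $\sum v_i=\sum iv_i=0$. The theorem follows from the linear form of Proposition \ref{p-lattice}.
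\end{proof}

The runs at the two ends cannot be left out of this statement.

\begin{prop}
For each $c\ge0$, the statistic $\st_c$ recording $\des$, $\maj$, and the lengths of the first $c$ and last $c$ runs is shuffle-compatible.
\end{prop}

\begin{proof}
For $p\ge0$, let $\chi_p(\pi)=F_\pi(y_1,\dots,y_c,q^{p-1},\dots,q,1,z_1,\dots,z_c)$. This is the sum of $F_\alpha(y)F_\beta(q^{p-1},\dots,1)F_\gamma(z)$ over factorizations $\pi=\alpha\beta\gamma$, where empty factors contribute $1$. A term vanishes unless $\alpha$ lies within the first $c$ runs and $\gamma$ lies within the last $c$ runs. The middle factor depends only on $|\beta|$, $\des\beta$, and $\maj\beta$ \cite[Section 7.19]{EC2}. So $\chi_p(\pi)$ depends only on the $\st_c$-equivalence class of $\pi$.

By \eqref{e-prod}, it remains to check that the sequences $(\chi_p)_{p\ge0}$ of distinct classes of one length are linearly independent. In a nontrivial linear relation, let $k$ be the least number of runs that occurs. If $k\ge2c$, take $p=k-2c$. If $k<2c$, take $p=0$ and set the last $2c-k$ variables equal to zero. The classes with more than $k$ runs then give zero, and the classes with $k$ runs give distinct monomials. This is a contradiction.
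\end{proof}

\section{Integer-valued cyclic major indices}\label{s-no}

The group in which $\rmaj$ takes its values varies with the permutation. We now show that no fixed group can serve, and we rule out the other natural forms of an integer-valued answer.

\subsection{Product formulas}

Part (a) below excludes every cyclic analogue of \eqref{e-stanley}. Part (b) excludes the analogue without $\cdes$, whichever $q$-analogue of the number of cyclic shuffles one chooses.

\begin{thm}\label{t-noproduct}
Let $f$ be a cyclic permutation statistic.
\begin{enumerate}
\item Suppose that $f$ takes values in an abelian group. Suppose also that the multiset of values $f[\tau]-f[\pi]-f[\sigma]$, for $[\tau]\in[\pi]\shu_k[\sigma]$, depends only on $k$ and on the lengths and cyclic descent numbers of $[\pi]$ and $[\sigma]$. Then $f[\pi]$ depends only on $|\pi|$ and $\cdes[\pi]$.
\item Suppose that $f$ is real-valued, and that there are functions $P_{m,n}(q)$ such that
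\[
\sum_{[\tau]\in[\pi]\shu[\sigma]}q^{f[\tau]}=q^{f[\pi]+f[\sigma]}P_{|\pi|,|\sigma|}(q)
\]
for all $[\pi]$ and $[\sigma]$ with no common letter. Then $f[\pi]$ depends only on $|\pi|$.
\end{enumerate}
\end{thm}

For (b) we use Ryll-Nardzewski's theorem \cite{RN}: an infinite sequence of random variables is exchangeable if all of its infinite subsequences have the same distribution. The first step of that proof is a cyclic version of a known property of random linear orders \cite{JW,GO}.

\begin{proof}
(a) The pair $(\cdes,f)$ is cyclic shuffle-compatible. Fix $k\ge2$ and put $t=6k^3$. By Theorem \ref{t-generic}, we may write $f(L)$ for the value on $t$-mixed cyclic permutations with run lengths $L\ge t$.

For $L,J\ge t$, the multiset of the $k$ values $f(L+\rho^rJ)-f(L)-f(J)$ depends only on $|L|$ and $|J|$. When $L$ is a constant vector, these $k$ values coincide. So they coincide whenever $k$ divides $|L|$. Taking $J=t\one+e_i$ gives $f(M)=f(M-e_i+e_{i+1})$ for all $M\ge2t+1$ with $|M|\equiv1\pmod k$. Thus, for each $N\equiv1\pmod k$, the statistic $f$ is constant on the $(2t+1)$-mixed cyclic permutations of length $N$ with $k$ runs.

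Now let $[\pi]$ be any cyclic permutation of length $m$ with $k$ runs. Take a $(2t+1)$-mixed $[\sigma]$ with $k$ runs such that $m+|\sigma|\equiv1\pmod k$. The set $[\pi]\shu_k[\sigma]$ is nonempty by \eqref{e-agrr}. By Lemma \ref{l-words}(a), $f$ takes the constant value just found on all of it. The hypothesis then shows that $f[\pi]$ depends only on $m$ and $k$. For $k\le1$ there is nothing to prove.

\smallskip
(b) Give each cyclic permutation of a finite set a probability proportional to $2^{f}$. The formula with $|\sigma|=1$ shows that these distributions are consistent under deletion of any letter. By Kolmogorov's extension theorem, they are the restrictions of a random cyclic order on $\mathbb{Q}$, whose law is invariant under increasing relabelings.

Let $[\tau]$ be a cyclic permutation of $[n]$ in which $i$ and $i+1$ are not cyclically adjacent. Condition on the other $n-2$ letters being arranged as in $[\tau]$. Choose rational numbers $i\le a_1<a_2<\dots<i+1$, and let $Z_l$ be the gap between those $n-2$ letters into which $a_l$ falls. All infinite subsequences of $(Z_l)$ have the same distribution, so $(Z_l)$ is exchangeable. Since $i$ and $i+1$ lie in different gaps of $[\tau]$, exchanging them preserves the probability of $[\tau]$, and hence preserves $f[\tau]$. The permutations of $[n]$ with a given set $\cDes$ are the linear extensions of a poset on the positions, so they are connected by such exchanges. Therefore $f$ depends only on the cyclic descent composition.

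Insert a new largest letter into a cyclic permutation with $r$ runs of length $2$. Only two cyclic descent compositions arise, each in $r$ ways. So every nonzero coefficient of $P_{2r,1}(q)$ is at least $r$.

Let $X_n$ be the set of cyclic permutations of $[n]$ on which $f$ is least. The formula with $|\sigma|=1$ shows that deleting any letter from an element of $X_{n+1}$ and standardizing gives an element of $X_n$. It also shows that $|X_{n+1}|/|X_n|$ is the lowest coefficient of $P_{n,1}$. Hence $|X_{2r+1}|\ge r!$.

A permutation with no increasing subsequence of length $l$ is a union of $l-1$ decreasing subsequences, so there are at most $(l-1)^{2n}$ such permutations of $[n]$. For large $r$, some element of $X_{2r+1}$ therefore has an increasing subsequence of length $l$. It follows that $[12\cdots l]\in X_l$. The same argument for $-f$ shows that $[12\cdots l]$ also maximizes $f$. So $f$ is constant on cyclic permutations of length $l$.
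\end{proof}

\subsection{The Mahonian distribution}

One might give up product formulas and ask only for a cyclic shuffle-compatible statistic with generating function $[n-1]_q!=\prod_{i=1}^{n-1}(1+q+\dots+q^{i-1})$ on the cyclic permutations of $[n]$. This already fails for $n=5$.

\begin{thm}\label{t-mahonian}
No cyclic shuffle-compatible statistic has generating function $[4]_q!=1+3q+5q^2+6q^3+5q^4+3q^5+q^6$ on the cyclic permutations of $[5]$.
\end{thm}

\begin{proof}
Label the cyclic descent compositions $[4]$, $[1,3]$, $[2,2]$, $[1,1,2]$ by $I$, $A$, $B$, $D$. To each cyclic permutation of $[5]$, attach the row of five labels obtained by deleting $1,2,3,4,5$ in turn. The eleven cyclic permutations with two cyclic descents have the following rows.
\[
\begin{array}{rcc@{\qquad\quad}rcc}
1&[13452]&I\,I\,A\,A\,A & 7&[14523]&I\,A\,A\,B\,B\\
2&[12354]&A\,A\,A\,I\,I & 8&[13425]&B\,I\,B\,B\,A\\
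3&[12453]&A\,A\,I\,A\,A & 9&[14235]&A\,B\,B\,I\,B\\
4&[13245]&A\,I\,I\,B\,B & 10&[12534]&B\,B\,A\,A\,I\\
5&[12435]&B\,B\,I\,I\,A & 11&[13524]&B\,A\,B\,A\,B\\
6&[15234]&I\,B\,B\,B\,I & &&
\end{array}
\]
The remaining cyclic permutations are the reversals of these, together with $[12345]$ and $[15432]$. Reversal exchanges $I$ with $D$ and fixes $A$ and $B$.

Suppose that such a statistic exists, and let $X$ be one of its equivalence classes. Cyclic shuffle-compatibility for lengths $4$ and $1$ implies that, among the rows of $X$, each label occurs equally often in all five columns. So the two classes of size $1$ are $\{[12345]\}$ and $\{[15432]\}$.

Let $X$ have size $3$ or $5$. It contains a row with an $I$ or a $D$. Covering all five columns by $I$ takes at least three rows, and the same holds for $D$. So only one of these two labels occurs, and after reversing if necessary we may assume that it is $I$. Give a row the weight $+1$ for a $B$ in the first column and $-1$ for a $B$ in the last column. The total weight of $X$ must be zero.

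If $|X|=3$, then the occurrences of $I$ partition the columns. The possible sets of rows are $\{1,2,3\}$, $\{4,6,9\}$, $\{5,6,8\}$, $\{1,5,10\}$, and $\{2,4,7\}$. All but the first have weight $\pm2$. So the two classes of size $3$ are $\{1,2,3\}$ and its reversal.

If $|X|=5$, then $X$ avoids rows $1$, $2$, and $3$. It has at most eight occurrences of $I$, so these again partition the columns. The rows containing $I$ therefore form one of the sets $\{4,6,9\}$, $\{5,6,8\}$, $\{4,7,9,10\}$, or $\{5,7,8,10\}$, each of weight $\pm2$. The other members of $X$ can only be row $11$ and its reversal, which have weight zero. This is a contradiction.
\end{proof}

\section{Open problems and questions}\label{s-open}

Theorems \ref{t-main} and \ref{t-linear} concern refinements of the descent number. They say nothing about the peak set or the peak number. For peaks, one would replace mixed permutations by permutations whose increasing and decreasing runs are all long. However, the shuffles that create no new peak no longer have the simple form found in Lemma \ref{l-words}.

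\begin{problem}
Classify, on such permutations, the cyclic shuffle-compatible statistics that refine $\cpk$.
\end{problem}

The example $(\cpk,\cdes)$ shows that short runs can carry extra information. A uniformly random permutation has many of them.

\begin{question}
Is there an analogue of Theorem \ref{t-main} when the number of cyclic descents grows linearly with the length?
\end{question}

Finally, the proof of Theorem \ref{t-shuffle} compares the shuffles of $[\pi]$ and $[\sigma]$ with shuffles whose parameters have all been divided by $d$. This is typical of cyclic sieving.

\begin{problem}
Find a combinatorial proof of Theorem \ref{t-shuffle}\textup{(a)}.
\end{problem}

\end{document}
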